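\documentclass[10pt]{amsart}
\usepackage{amsfonts, amssymb, amsthm, amsmath}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title{On the Zariski cancellation problem for Weyl skew fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a skew field over an algebraically closed field of characteristic 0, and suppose that the tensor product of $E$ with a Weyl algebra has a Weyl skew field as its quotient field. We show that $E$ is the skew field of differential operators on a stably rational variety. Combined with the theorems of L\"uroth and Castelnuovo, this proves that the first and the second Weyl skew fields have the cancellation property. The same holds for the skew field of differential operators on any curve, any surface and any non-uniruled variety.
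\end{abstract}
\maketitle

\section{Introduction}

The birational cancellation problem of O.~Zariski asks whether a field which becomes purely transcendental after adjoining some variables is purely transcendental itself. Over $\mathbb C$ the answer is positive in transcendence degrees 1 and 2, by the theorems of L\"uroth and Castelnuovo, and negative in degree 3~\cite{BCSS}. Since the work of I.~Gelfand and A.~Kirillov~\cite{GK}, the noncommutative counterparts of purely transcendental fields have been the quotient fields of the Weyl algebras $A_n$. For them the problem reads: ``If $E$ is a skew field and $E\otimes A_m$ has the same quotient field as $A_{n+m}$, must $E$ be the quotient field of $A_n$?''

The noncommutative problem has a difficulty of its own. A stably rational field is the function field of a variety, so one can apply geometry to it. The skew field $E$ comes with no variety, and even for $n=1$ it is not evident that $E$ contains two elements with commutator $1$.

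Cancellation of central variables for noncommutative algebras was studied by J.~Bell and J.~Zhang~\cite{BZ}. The earlier results closest to our question concern skew fields which are given in advance. For differential operators they grew out of the noncommutative Noether problem of J.~Alev and F.~Dumas~\cite{AD, FS}. J.~Schwarz~\cite{Sc} introduced stable rationality for rings of differential operators and observed that it follows from stable rationality of the variety. In the other direction, A.~Tikaradze~\cite{Ti} showed that a positive solution of the noncommutative Noether problem forces stable rationality modulo large primes. For enveloping algebras of reductive Lie algebras, B.~Gavrish~\cite{Ga}, extending a theorem of A.~Premet~\cite{Pr}, determined when the quotient field is a Weyl skew field over its center, and found that a tensor factor $A_m$ does not change the answer.

Our aim is to treat an arbitrary $E$. We prove that $E$ is always the skew field of differential operators on a stably rational variety of dimension $n$. This describes the stably Weyl skew fields for all $n$, and it solves the cancellation problem for $n=1$ and $n=2$. As far as we know, both cases are new. For $n\ge3$ it shows that a counterexample can come only from a stably rational variety which is not rational. We do not decide whether these varieties do give counterexamples.

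Throughout, $\F$ is an algebraically closed field of characteristic 0. Unless we say otherwise, algebras, fields, homomorphisms and tensor products are taken over $\F$.

\section{Differential operators}\label{SD}

By a variety we mean a smooth irreducible affine variety. The algebra $D(X)$ of differential operators on a variety $X$ is a finitely generated simple noetherian domain with center $\F$, and its global dimension equals $\dim X$. The same is true for a smooth geometrically irreducible affine variety over any field of characteristic 0, see~\cite[Chapter 15]{MR}. We have $A_n=D(\mathbb A^n)$ and $D(X\times Y)=D(X)\otimes D(Y)$.

Let $K$ be a finitely generated field with transcendence basis $y_1,\dots,y_n$. The algebra of differential operators on $K$ is the simple noetherian domain
$$D(K)=K[\partial_1,\dots,\partial_n],\qquad [\partial_i,\partial_j]=0,\qquad [\partial_i,f]=\partial f/\partial y_i\quad(f\in K).$$
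If $K=\F(X)$ then $D(K)$ is a localization of $D(X)$.

\subsection{Quotient fields and cancellation}
We denote by $Q(A)$ the quotient field of an Ore domain $A$, and $A\approx B$ means that $Q(A)\cong Q(B)$. The center of $Q(D(X))$ is $\F$, because $D(X)$ is simple. For a skew field $E$ and a variety $Y$ the algebra $E\otimes D(Y)$ is noetherian, as the filtration by order shows. It is a domain, because Taylor expansion at a point embeds it in $E[[x_1,\dots,x_m]][\partial_1,\dots,\partial_m]$. We call $E$ \emph{stably Weyl} if $E\otimes A_m\approx A_N$ for some $m$ and $N$.

Our main result is the following.

\begin{theorem}\label{T1}
Let $E$ be a skew field and let $X$, $Y$ be varieties such that $E\otimes D(Y)\approx D(X)$. Then $E\approx D(Z)$ for a variety $Z$ of dimension $\dim X-\dim Y$ such that $Z\times Y$ is stably birational to $X$.
\end{theorem}

\begin{corollary}\label{C1}
a) A skew field $E$ is stably Weyl if and only if $E\approx D(Z)$ for a stably rational variety $Z$.

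b) Assume that $\dim X\le 2$ or that $X$ is not uniruled. If $E\otimes A_m\approx D(X)\otimes A_m$ then $E\approx D(X)$.

c) If $E\otimes A_m\approx A_{n+m}$ and $n\le2$ then $E\approx A_n$.
\end{corollary}

J.~Dixmier~\cite{D1} proved that a nonscalar element of $A_1$ with diagonalizable adjoint action is carried to some $ax\partial+c$ by an automorphism of $A_1$. Our proof also gives a birational version of this fact in higher rank.

\begin{corollary}\label{C2}
Let $h\in A_n\setminus\F$ be such that $\ad h$ is diagonalizable on $A_n$ with integer eigenvalues. Then there are a stably rational variety $Z$ of dimension $n-1$ and an isomorphism $Q(A_n)\cong Q(D(Z)\otimes A_1)$ which sends $h$ to $1\otimes(ax\partial+c)$, where $a\in\mathbb Z$, $c\in\F$. If $n\le3$ then some automorphism of $Q(A_n)$ sends $h$ to $ax_1\partial_1+c$.
\end{corollary}

Here is the plan of the proof. The subfield $\F(X)$ of $Q(E\otimes D(Y))$ need not be related to the two tensor factors in any way. We therefore replace it by its leading terms with respect to a valuation which is trivial on $E$. After some preparation in Section~\ref{SV}, we show in Section~\ref{SG} that the associated graded algebra is again described by differential operators, now on a finite extension of the field of leading terms. In Section~\ref{SS} we use this to remove the factor $D(Y)$. Section~\ref{SP} identifies the resulting variety up to stable birational equivalence, and Section~\ref{SprT} puts the steps together.

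\section{Valuations and commutative subfields}\label{SV}

A \emph{valuation} on a domain $A$ is a map $v:A\setminus\{0\}\to\mathbb Z$ such that
$$v(ab)=v(a)+v(b),\qquad v(a+b)\ge\min(v(a),v(b)),\qquad v(\F^\times)=0,$$
where $v(0)=\infty$. Let $\gr A$ be the associated graded domain. If $v(a)\ge i$ we write $[a]_i$ for the class of $a$ in the component of degree $i$. The \emph{leading term} of $a\ne0$ is $\bar a=[a]_{v(a)}$. For a subspace $V\subset A$ we denote by $\gr V$ the span of the leading terms of its elements.

A valuation on an Ore domain $A$ extends uniquely to $Q(A)$. The nonzero homogeneous elements of $\gr Q(A)$ are the fractions $\bar a\bar b^{-1}$ with $a,b\in A\setminus\{0\}$. They are invertible, so for $v\neq0$ the algebra $\gr Q(A)$ is a skew Laurent polynomial ring over a skew field. In particular it is an Ore domain. If $\gr A$ is an Ore domain too, then $\gr Q(A)\approx\gr A$.

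\begin{lemma}\label{Lder}
Let $\cD$ be a skew field with a valuation, and let $M\subset M'$ be skew subfields such that $\gr M'$ is commutative. Let $S\subset M\setminus\{0\}$ be such that $Q(\gr M)$ is algebraic over the field generated by the leading terms of $S$. If $u\in\cD$ commutes with $S$ and $[u,M]\subset M'$, then $u$ commutes with $M$.
\end{lemma}
\begin{proof}
Assume that $[u,M]\ne0$. For nonzero $f\in M$ we have $v([u,f])-v(f)\ge v(u)$, so this difference attains a least value $s\in\mathbb Z$. The formula $[f]_i\mapsto[\,[u,f]\,]_{i+s}$ defines a nonzero $\F$-linear derivation $\gr M\to\gr M'$ which kills the leading terms of $S$. It extends to the quotient fields. In characteristic 0 a derivation which vanishes on a field vanishes on every algebraic extension of it, and we get a contradiction.
\end{proof}

The bound in the next lemma is an argument of R.~Resco~\cite{Re}, and the finiteness is an argument of R.~Resco, L.~Small and A.~Wadsworth~\cite{RSW}.

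\begin{lemma}\label{Lcent}
Let $X$ be a variety of dimension $n$ and let $c_1,\dots,c_r$ be commuting algebraically independent elements of $\cD=Q(D(X))$.

a) We have $r\le n$. In particular $\cD$ determines $n$.

b) If $r=n$ then the centralizer of $c_1,\dots,c_n$ in $\cD$ is a commutative field of finite degree over $\F(c_1,\dots,c_n)$.
\end{lemma}
\begin{proof}
For any field $F\supset\F$ the algebra $\cD\otimes F$ is an Ore localization of $D(X)\otimes F$. Hence it is noetherian of global dimension at most $n$. Put $F_0=\F(c_1,\dots,c_r)$.

a) Let $F=\F(t_1,\dots,t_r)$ and $B=\cD\otimes F$. The elements $c_i-t_i$ form a regular sequence in $F_0\otimes F$ and generate a proper ideal $I$ there. The algebra $B$ is free over $F_0\otimes F$ on both sides, so the Koszul complex gives $\Ext^r_B(B/BI,B)\cong B/IB\ne0$. Thus $r\le n$.

b) Let $F$ be the centralizer. For $z\in F$ the field $F_0(z)$ is commutative, hence finite over $F_0$ by a). Consider the valuation on $\cD$ given by minus the order of an operator. Its associated graded algebra is commutative, and $Q(\gr F_0(z))$ is finite over $Q(\gr F_0)$. Lemma~\ref{Lder} with $M=F_0(z)$, $M'=\cD$ and $S=F_0\setminus\{0\}$ shows that every $u\in F$ commutes with $z$. So $F$ is a commutative algebraic extension of $F_0$.

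The noetherian ring $\cD\otimes F$ is free over $F\otimes F$, so $F\otimes F$ is noetherian. A strictly increasing chain of subfields $F_0\subset F_1\subset\cdots$ of $F$ gives a strictly increasing chain of ideals $\ker(F\otimes F\to F\otimes_{F_i}F)$. Therefore $F$ is finite over $F_0$.
\end{proof}

\section{Degenerations of differential operators}\label{SG}

This section is devoted to the following statement, which is the main step of the paper.

\begin{proposition}\label{Pdeg}
Let $K$ be a finitely generated field of transcendence degree $n$, let $v$ be a valuation on $\cD=Q(D(K))$ with value group $\mathbb Z$, and put $G=\gr\cD$. Assume that the algebra $G$ can be embedded in $\cD$. Then there is a finitely generated field $L$ of transcendence degree $n-1$ such that
$$G=\bigoplus_{j\in\mathbb Z}G_0\,x^j,\qquad G_0=Q(D(L)\otimes\F[\theta]),$$
where $x$ has degree $1$, commutes with $D(L)$ and satisfies $[\theta,x]=x$. In particular $G\approx D(L)\otimes A_1$, with $A_1$ generated by $x$ and $\partial=x^{-1}\theta$.
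\end{proposition}

We keep the notation and the assumptions of the proposition until the end of the section.

\subsection{Leading terms of differential operators}
The leading terms of $K$ act locally nilpotently on the leading terms of $D(K)$. In~\cite{Ga} the same observation is used for valuations with commutative associated graded algebra, where the action is by Poisson brackets. Here $G$ is not commutative and the action is by commutators.

\begin{lemma}\label{Lcoord}
There is a transcendence basis $y_1,\dots,y_n$ of $K$ with algebraically independent leading terms.
\end{lemma}
\begin{proof}
Elements of $K$ with algebraically independent leading terms are algebraically independent. So we can choose $y_1,\dots,y_s\in K$, $s\le n$, whose leading terms form a transcendence basis of $Q(\gr K)$. If $s<n$ then some nonzero derivation $u$ of $K$ kills $y_1,\dots,y_s$. We view $u$ as an element of $D(K)$ and get a contradiction with Lemma~\ref{Lder} for $M=M'=K$.
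\end{proof}

Fix such a basis, let $\partial_1,\dots,\partial_n$ be the dual derivations, and put $d_i=v(y_i)$. Let $\widehat\cD$ be the completion of $\cD$, and let $\widehat K$ and $R$ be the closures of $K$ and $D(K)$ in it. Put
$$N:=\gr R=\gr D(K)\subset G.$$
We have commuting derivations $\Delta_i=[\,\cdot\,,y_i]$ of $R$ and $\bar\Delta_i=[\,\cdot\,,\bar y_i]$ of $N$. They are related by
$$\bar\Delta_i[a]_k=[\Delta_ia]_{k+d_i}\qquad(v(a)\ge k).$$
Let $N^{\le m}$ be the graded subspace of $N$ killed by all $\bar\Delta^\alpha$ with $|\alpha|=m+1$. It contains the leading terms of all operators of order at most $m$, so $N$ is the union of the $N^{\le m}$.

The graded algebra $C:=N^{\le0}$ contains $\gr K$. We apply Lemma~\ref{Lcent}b) to the images of $\bar y_1,\dots,\bar y_n$ under an embedding $G\to\cD$. It shows that $C$ is commutative and that $Q(C)$ is finite over $\F(\bar y_1,\dots,\bar y_n)$. A nonzero homogeneous element of $C$ satisfies a homogeneous equation over $\gr K$ with nonzero constant term, hence it is invertible in $C$. Thus graded modules over $C$ and over $\gr K$ are free, and $C$ has finite rank $\rho$ over $\gr K$.

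\begin{lemma}\label{Lbasis}
There are homogeneous $P_1,\dots,P_n\in N$ such that $\bar\Delta_jP_i=\delta_{ij}$. The ordered monomials $P^\alpha$ form a basis of the left $C$-module $N$, and in this basis $\bar\Delta_j$ acts as $\partial/\partial P_j$.
\end{lemma}
\begin{proof}
The map $N^{\le1}\to C^n$, $a\mapsto(\bar\Delta_1a,\dots,\bar\Delta_na)$, is left $C$-linear with kernel $C$, and it is homogeneous if we shift the degrees in the summands. We apply Gaussian elimination to its image. After renumbering the $y_j$ we obtain $r\le n$ and homogeneous elements $P_1,\dots,P_r$ such that
$$N^{\le1}=C+CP_1+\dots+CP_r,\qquad \bar\Delta_jP_i=\delta_{ij}\quad(i,j\le r).$$
So an element of $N^{\le1}$ killed by $\bar\Delta_1,\dots,\bar\Delta_r$ lies in $C$. This remains true for all of $N$. Indeed, if such an element $a$ lay in $N^{\le m}\setminus N^{\le m-1}$ with $m\ge1$, then some $\bar\Delta^\alpha a$ with $|\alpha|=m-1$ would be such an element of $N^{\le1}\setminus C$.

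Now we use the usual argument for locally nilpotent derivations with slices, cf.~\cite[4.7.5]{D2}. For $j\le r$, $z\in C$ and $\alpha\in\mathbb Z_{\ge0}^r$ we have $\bar\Delta_j(zP^\alpha)=\alpha_jzP^{\alpha-e_j}$, so the $P^\alpha$ are independent over $C$. Suppose that $a\in N$ is killed by all $\bar\Delta^\alpha$ with $\alpha\in\mathbb Z_{\ge0}^r$, $|\alpha|=m+1$. For $|\alpha|=m$ the elements $z_\alpha=\bar\Delta^\alpha a/\alpha!$ lie in $C$, and $a-\sum z_\alpha P^\alpha$ is killed by all these $\bar\Delta^\alpha$. By induction
$$N^{\le m}\subset\bigoplus_{\alpha\in\mathbb Z_{\ge0}^r,\ |\alpha|\le m}CP^\alpha.$$
Hence the rank of $N^{\le m}$ over $\gr K$ is at most $\rho\binom{m+r}{r}$.

It remains to show that $r=n$. Consider $V=\sum_{|\beta|\le m}\widehat K\partial^\beta\subset R$, where $\beta\in\mathbb Z_{\ge0}^n$. Applying the $\Delta_j$ we see that the sum is direct and that $\gr V\subset N^{\le m}$. Choose $b_1,\dots,b_l\in V$ whose leading terms form a basis of $\gr V$ over $\gr\widehat K=\gr K$. The valuation of a nonzero $a\in V$ can be raised by subtracting a sum $\sum f_ib_i$ with $f_i\in\widehat K$ and $v(f_ib_i)\ge v(a)$. When we repeat this step, the sums of the coefficients converge in $\widehat K$. So $b_1,\dots,b_l$ span $V$, and
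$$\binom{m+n}{n}\le l\le\rho\binom{m+r}{r}$$
for every $m$. Therefore $r=n$.
\end{proof}

\subsection{Lifting the centralizer}
The algebra $C$ can be strictly larger than $\gr K$. The completion allows us to lift the additional elements. Let $\widehat C$ be the centralizer of $y_1,\dots,y_n$ in $R$.

\begin{lemma}\label{Llift}
a) We have $\gr\widehat C=C$.

b) $\widehat C$ is a commutative field, and it is preserved by the commuting derivations $f\mapsto\partial_i(f):=[\partial_i,f]$.
\end{lemma}
\begin{proof}
a) Clearly $\gr\widehat C\subset C$. Conversely, let $z\in R$ be such that $\bar z\in C$. This means that
$$\mu:=\min_j\,(v(\Delta_jz)-d_j)>v(z).$$
If $\mu$ is finite, put $c_j=[\Delta_jz]_{\mu+d_j}\in N$. Then $\bar\Delta_ic_j=\bar\Delta_jc_i$. By Lemma~\ref{Lbasis} and the Poincar\'e lemma for polynomials, $c_j=\bar\Delta_jc$ for some $c\in N$, which we may take homogeneous of degree $\mu$. Subtract from $z$ an element of $R$ with leading term $c$. This does not change $\bar z$ and it increases $\mu$. The process stops or converges, and it gives an element of $\widehat C$ with leading term $\bar z$.

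b) For nonzero $z\in\widehat C$ part a) gives $z'\in\widehat C$ with $v(1-zz')>0$. The subring $\widehat C$ is closed, so $zz'$ is invertible in it. Thus $\widehat C$ is a skew field. It is commutative by Lemma~\ref{Lder}, applied in $\widehat\cD$ with $M=M'=\widehat C$ and $S=\{y_1,\dots,y_n\}$. The last claim follows from the Jacobi identity.
\end{proof}

The next lemma is analogous to splitting off the exponential part of a formal differential equation.

\begin{lemma}\label{Lphi}
There are $\varphi_1,\dots,\varphi_n\in\widehat C$ such that $v(\partial_i-\varphi_i)=-d_i$.
\end{lemma}
\begin{proof}
For any $\varphi\in\widehat C$ the element $u=\partial_i-\varphi$ satisfies $\Delta_ju=\delta_{ij}$, and so $v(u)\le-d_i$. If the inequality is strict then $\bar\Delta_j\bar u=0$ for all $j$, i.e. $\bar u\in C$. In this case Lemma~\ref{Llift}a) lets us increase $v(u)$ by changing $\varphi$. Equality is reached after finitely many steps.
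\end{proof}

Let $p_i$ be the leading term of $\partial_i-\varphi_i$. Then $\bar\Delta_jp_i=\delta_{ij}$, so $p_i-P_i\in C$, and $N$ is generated by $C$ and $p_1,\dots,p_n$. The derivation $\bar\partial_i:=[p_i,\,\cdot\,]$ preserves $C$, and its extension to $Q(C)$ is $\partial/\partial\bar y_i$. Since $\partial_i(f)=[\partial_i-\varphi_i,f]$ for $f\in\widehat C$, we have
\begin{equation}\label{Eder}
v(\partial_i(f))\ge k-d_i,\qquad[\partial_i(f)]_{k-d_i}=\bar\partial_i[f]_k\qquad(f\in\widehat C,\ v(f)\ge k).
\end{equation}

\subsection{Removing the curvature}
The elements $p_i$ need not commute, so at this point we only have twisted differential operators. We now show that the twist is trivial.

\begin{lemma}\label{Lflat}
There are $b_i\in C$ of degree $-d_i$ such that the elements $q_i=p_i+b_i$ commute with each other.
\end{lemma}
\begin{proof}
Put $\omega_{ij}=[\partial_i-\varphi_i,\partial_j-\varphi_j]$. Then $v(\omega_{ij})\ge-d_i-d_j$ and $[p_i,p_j]=[\omega_{ij}]_{-d_i-d_j}$. For any $g\in\widehat C$ the elements $\psi_i=\varphi_i-\partial_i(g)$ satisfy
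\begin{equation}\label{Ecurv}
\omega_{ij}=\partial_j(\psi_i)-\partial_i(\psi_j).
\end{equation}
We claim that $g$ can be chosen so that $s:=\min_i(v(\psi_i)+d_i)\ge0$.

Suppose that $s<0$ and put $c_i=[\psi_i]_{s-d_i}\in C$. By~\eqref{Eder}, the part of~\eqref{Ecurv} of degree $s-d_i-d_j$ reads $\bar\partial_jc_i=\bar\partial_ic_j$. The derivation $\sum_jd_j\bar y_j\bar\partial_j$ multiplies a homogeneous element of $C$ by its degree, because it agrees with the grading derivation on the transcendence basis $\bar y_1,\dots,\bar y_n$. Hence the element $c=s^{-1}\sum_jd_j\bar y_jc_j$, which has degree $s$, satisfies
$$\bar\partial_ic=\frac1s\Bigl(d_ic_i+\sum_jd_j\bar y_j\bar\partial_jc_i\Bigr)=\frac1s\bigl(d_ic_i+(s-d_i)c_i\bigr)=c_i.$$
Adding to $g$ an element of $\widehat C$ with leading term $c$ increases $s$. This proves the claim.

For $s\ge0$ put $b_i=[\psi_i]_{-d_i}$. Formulas~\eqref{Eder} and~\eqref{Ecurv} give $[p_i,p_j]=\bar\partial_jb_i-\bar\partial_ib_j$, and therefore
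$$[p_i+b_i,p_j+b_j]=[p_i,p_j]+\bar\partial_ib_j-\bar\partial_jb_i=0.$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pdeg}]
The algebra $N$ is generated by $C$ and the $q_i$. The degrees of the $q_i$ occur in $C$, and the degrees which occur in $N$ generate $\mathbb Z$. Hence $C$ has a nonzero element $x$ of degree 1, and $C=L[x,x^{-1}]$, where the field $L$ is the component of degree 0. Since $L(x)$ is finite over $\F(\bar y_1,\dots,\bar y_n)$, the field $L$ is finitely generated of transcendence degree $n-1$. Let $z_1,\dots,z_{n-1}$ be a transcendence basis of $L$.

By Lemma~\ref{Lflat} there is a homomorphism $D(L(x))\to Q(G)$ which is the identity on $L(x)$ and sends $\partial/\partial\bar y_j$ to $q_j$. It is injective because $D(L(x))$ is simple. We pass to the coordinates $z_1,\dots,z_{n-1},x$ and put $\theta=x\,\partial/\partial x$. Then
$$\frac{\partial}{\partial z_l}=\sum_j\frac{\partial\bar y_j}{\partial z_l}\,q_j,\qquad\theta=\sum_jd_j\bar y_jq_j,\qquad q_j=\sum_l\bar\partial_j(z_l)\frac{\partial}{\partial z_l}+x^{-1}\bar\partial_j(x)\,\theta.$$
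As $\bar y_j\in Lx^{d_j}$, the first two formulas show that $D(L)\otimes\F[\theta]$ lies in the component of $N$ of degree 0. The third formula then gives
$$N=\bigoplus_{j\in\mathbb Z}(D(L)\otimes\F[\theta])\,x^j.$$
The homogeneous elements of $G$ are the fractions of homogeneous elements of $N$, and the proposition follows.
\end{proof}

\section{Splitting off a Weyl algebra}\label{SS}

We apply Proposition~\ref{Pdeg} to two kinds of valuations. The first kind comes from a grading.

\begin{lemma}\label{Lgrad}
Let $A=\bigoplus_{j\in\mathbb Z}A^{(j)}$ be a graded Ore domain whose degrees generate $\mathbb Z$, and let $h\in A$ be such that $[h,a]=ja$ for $a\in A^{(j)}$. Assume that $A\approx D(X)$ for a variety $X$. Then there are a variety $Z$ and an isomorphism $Q(A)\cong Q(D(Z)\otimes A_1)$ such that

(1) $h$ corresponds to $x\partial+c$ for some $c\in\F$,

(2) the skew field of fractions $ab^{-1}$, with $a$ and $b$ homogeneous of equal degree, corresponds to $Q(D(Z)\otimes\F[x\partial])$.
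\end{lemma}
\begin{proof}
Let $v(a)$ be the lowest degree of a nonzero component of $a\in A$. Then $\gr A=A$, so $G=\gr Q(A)$ is identified with the subalgebra of $Q(A)$ generated by $A$ and the inverses of its nonzero homogeneous elements. Thus Proposition~\ref{Pdeg} applies. Take $Z$ with $\F(Z)=L$. Statement (2) is the description of $G_0$. Both $\ad\theta$ and $\ad h$ multiply $A^{(j)}$ by $j$, so $h-\theta$ is central in $Q(A)$ and lies in $\F$.
\end{proof}

\begin{lemma}\label{Lone}
If $E$ is a skew field and $E\otimes A_1\approx D(X)$, then $E\approx D(Z)$ for some variety $Z$.
\end{lemma}
\begin{proof}
Grade $A=E\otimes A_1$ by the eigenvalues of $\ad h$, where $h=1\otimes x\partial$. The fractions of homogeneous elements of equal degree form the skew field $E(h)=Q(E[h])$. By Lemma~\ref{Lgrad} there is a subalgebra $D(Z)\subset E(h)$ such that
$$E(h)=Q(D(Z)\otimes\F[h]).$$
It remains to specialize the central variable $h$. Write a finite set of generators of $D(Z)$ as fractions $a_ib_i^{-1}$ with $a_i,b_i\in E[h]$, and choose $\lambda\in\F$ such that $b_i(\lambda)\ne0$ for all $i$. Let $w$ be the $(h-\lambda)$-adic valuation of $E(h)$. Its residue skew field is $E$. The valuation $w$ is nonnegative on $D(Z)$, so we get a homomorphism $\pi:D(Z)\to E$. It is injective because $D(Z)$ is simple.

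Consequently an element $\sum_{j\ge k}c_j(h-\lambda)^j$ with $c_j\in D(Z)$ and $c_k\ne0$ has valuation $k$ and leading coefficient $\pi(c_k)$. Every nonzero element of $E(h)$ is a fraction of two such elements. Therefore every element of $E$ is a fraction of two elements of $\pi(D(Z))$.
\end{proof}

The second kind of valuation comes from a point of a variety.

\begin{lemma}\label{Lpoint}
If $E\otimes D(Y)\approx D(X)$ and $m=\dim Y$, then $E\otimes A_m\approx D(X')$ for some variety $X'$.
\end{lemma}
\begin{proof}
We may assume that $m\ge1$. After shrinking $Y$ we have \'etale coordinates $x_1,\dots,x_m$ on $Y$ which vanish at some point. Taylor expansion at this point gives
$$E\otimes A_m\subset E\otimes D(Y)\subset E[[x_1,\dots,x_m]][\partial_1,\dots,\partial_m].$$
Give $x^\alpha\partial^\beta$ the degree $|\alpha|-|\beta|$, and let $v(a)$ be the lowest degree of a term of $a$. This is a valuation on $E\otimes D(Y)$ with associated graded algebra $E\otimes A_m$. Thus $G=\gr Q(E\otimes D(Y))$ has quotient field $Q(E\otimes A_m)$, which is contained in $Q(E\otimes D(Y))$. By Proposition~\ref{Pdeg} we have $E\otimes A_m\approx D(L)\otimes A_1\approx D(L(x))$.
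\end{proof}

\section{Reduction modulo $p$}\label{SP}

\begin{proposition}\label{Pmod}
If $D(X)\approx D(Y)$ and $n=\dim X$, then $X\times\mathbb A^n$ is birational to $Y\times\mathbb A^n$.
\end{proposition}

Following A.~Premet~\cite{Pr} and A.~Tikaradze~\cite{Ti}, we reduce the isomorphism modulo $p$ and restrict it to the centers. To return to characteristic 0 we need a bound on the degrees which does not depend on $p$. For endomorphisms of $A_n$ such a bound was used by Y.~Tsuchimoto~\cite{Ts} and by A.~Belov-Kanel and M.~Kontsevich~\cite{BK}.

\subsection{Comparison of the centers}
We identify the two quotient fields and denote them by $\cD$. By Lemma~\ref{Lcent}a) we have $\dim Y=n$. After shrinking the varieties we have \'etale coordinates $x_i$ on $X$ and $y_i$ on $Y$, with dual derivations $\xi_i$ and $\eta_i$. Choose generators $f_1,\dots,f_k$ of $\F[X]$ which include the $x_i$, and generators $g_1,\dots,g_l$ of $\F[Y]$ which include the $y_i$. We call the $f_j,\xi_i$ the generators of $D(X)$ and the $g_j,\eta_i$ the generators of $D(Y)$.

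Let $W$ be the Weyl algebra generated by the $y_i$ and $\eta_i$. The domain $D(\F(Y))$ is a finitely generated module over $D(\F(y_1,\dots,y_n))$ on both sides, so $\cD$ has finite left dimension over $Q(W)$. Hence for each generator $u$ of $D(X)$ or $D(Y)$ there is a nonzero polynomial
$$\Pi_u=\sum_jw_jT^j\in W[T]\qquad\mbox{with}\qquad\sum_jw_ju^j=0.$$
Let $e$ be the largest of the total degrees of the $\Pi_u$ in $y,\eta,T$.

Write each generator of $D(X)$ as a fraction of elements of $D(Y)$. Write each generator of $D(Y)$ as a fraction of elements of $D(X)$, and write the denominators of these last fractions as fractions of elements of $D(Y)$. We can choose a finitely generated regular subring $S\subset\F$ with the following properties:

(i) $X$, $Y$, their generators and their \'etale coordinates are defined over $S$, the coordinate rings are free $S$-modules, and all fibers over $\Spec S$ are geometrically integral;

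(ii) all the numerators and denominators above, and all the $\Pi_u$, are defined over $S$, and the nonzero ones remain nonzero modulo every maximal ideal of $S$.

Let $D_S(X)$ and $D_S(Y)$ be the $S$-subalgebras of $\cD$ generated by the two sets of generators. They are noetherian domains with a common quotient field $\cD_S$.

Fix a maximal ideal $\mathfrak p$ of $S$. The field $\kappa=S/\mathfrak p$ is finite, say of characteristic $p$. The reductions $D_\kappa(X)$ and $D_\kappa(Y)$ are the algebras of crystalline differential operators. By~\cite[\S\S1--2]{BMR}, $D_\kappa(Y)$ is a domain and an Azumaya algebra over its center. The center is generated by the $g_j^p$ and $\eta_i^p$, and it is the coordinate ring of the Frobenius twist of $Y_\kappa\times\mathbb A^n$. The monomials $y^\alpha\eta^\beta$ with all exponents less than $p$ form a basis over the center. The same holds for $X$.

Since $S$ is regular, $Q(S)$ has a valuation ring, possibly of higher rank, which dominates $S_{\mathfrak p}$ and has residue field $\kappa$. Define the value of an element of $D_S(Y)$ as the least value of its coordinates in an $S$-basis. This function is multiplicative because $D_\kappa(Y)$ is a domain. It extends to $\cD_S$, and the residue skew field is $Q(D_\kappa(Y))$. By (ii) the generators of $D(X)$ have nonnegative values, so we obtain a homomorphism
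$$\pi:D_\kappa(X)\to Q(D_\kappa(Y)).$$
Again by (ii), its image generates $Q(D_\kappa(Y))$ as a skew field.

This image is a domain and an Azumaya algebra over the image of the center, so it becomes a skew field when we invert its nonzero central elements. Therefore
$$\kappa\bigl(\pi(f_j)^p,\pi(\xi_i)^p\bigr)=\kappa\bigl(g_j^p,\eta_i^p\bigr).$$
The right side has transcendence degree $2n$, so $\pi$ is injective on the center. We get a birational map between the Frobenius twists of $X_\kappa\times\mathbb A^n$ and $Y_\kappa\times\mathbb A^n$. Let $\Gamma\subset\mathbb A^{k+n}\times\mathbb A^{l+n}$ be the closure of its graph.

\subsection{A bound on the degree}

\begin{lemma}\label{Ldeg}
We have $\deg\Gamma\le e^{k+l}$.
\end{lemma}
\begin{proof}
Let $u$ be a generator of $D(X)$ or $D(Y)$; we use the same letter for its residue. Let $\Phi$ be an irreducible polynomial over $\kappa$ such that $\Phi(y^p,\eta^p,u^p)=0$. Let $H(m)$ be the dimension of the span of the elements $y^\alpha\eta^\beta u^j$ with $|\alpha|+|\beta|+j\le m$. We estimate it for fixed $p$ and $m\to\infty$.

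The left $W_\kappa$-linear map $W_\kappa[T]\to Q(D_\kappa(Y))$, $T^j\mapsto u^j$, kills the left ideal generated by the reduction of $\Pi_u$. Hence
$$H(m)\le\binom{m+2n+1}{2n+1}-\binom{m-e+2n+1}{2n+1}=(e+o(1))\frac{m^{2n}}{(2n)!}.$$
On the other hand, the $p^{2n}$ monomials $y^\alpha\eta^\beta$ with exponents less than $p$ are independent over the central subring $\kappa[y^p,\eta^p,u^p]$. Multiplying them by the polynomials of degree at most $m/p-2n$ in $y^p,\eta^p,u^p$, we get
$$H(m)\ge p^{2n}(\deg\Phi+o(1))\frac{(m/p)^{2n}}{(2n)!}.$$
Thus $\deg\Phi\le e$.

The coordinates $y_i^p,\eta_i^p$ are algebraically independent on $\Gamma$. We have shown that each of the other $k+l$ coordinates satisfies a nontrivial equation of degree at most $e$ over them. So $\Gamma$ is an irreducible component of the zero set of these equations, and B\'ezout's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Pmod}]
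Consider the set $\Sigma$ of points $s\in\Spec S$ such that the geometric fibers of $X\times\mathbb A^n$ and $Y\times\mathbb A^n$ over $s$ are related by a birational map whose graph has degree at most $e^{k+l}$. Integral subvarieties of bounded degree in a projective space over $\mathbb Z$ form a bounded family~\cite[\S2]{Gr}. In such a family, being the closure of the graph of a birational map between the given fibers is a constructible condition~\cite[\S9]{EGA}. By Chevalley's theorem $\Sigma$ is constructible.

The Frobenius map is an automorphism of a finite field, so Lemma~\ref{Ldeg} shows that $\Sigma$ contains every closed point. The closed points are dense in $\Spec S$, hence $\Sigma$ contains the generic point. The field $\F$ contains an algebraic closure of $Q(S)$, and the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{SprT}

Let $m=\dim Y$ and $E_j=Q(E\otimes A_j)$ for $0\le j\le m$. By Lemma~\ref{Lpoint}, $E_m$ is the quotient field of the algebra of differential operators on a variety. We have $E_j\approx E_{j-1}\otimes A_1$, so by Lemma~\ref{Lone} this property passes from $E_j$ to $E_{j-1}$. Thus $E=E_0\approx D(Z)$ for some variety $Z$, and $D(Z\times Y)\approx D(X)$. Lemma~\ref{Lcent}a) gives $\dim Z+\dim Y=\dim X$. By Proposition~\ref{Pmod} the varieties $Z\times Y$ and $X$ are stably birational. This proves Theorem~\ref{T1}.

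\begin{proof}[Proof of Corollary~\ref{C1}]
a) If $Z\times\mathbb A^m$ is rational then $D(Z)\otimes A_m\approx A_{\dim Z+m}$, as observed in~\cite{Sc}. The converse is Theorem~\ref{T1} for affine spaces $X$ and $Y$.

b) By Theorem~\ref{T1} we have $E\approx D(Z)$, where $Z$ is stably birational to $X$ and $\dim Z=\dim X$. It is enough to see that $Z$ is birational to $X$. The base $B$ of the maximal rationally connected fibration of a smooth projective model is a stable birational invariant~\cite[IV.5]{Ko}, so it is the same for $X$ and $Z$. If $X$ is not uniruled then $\dim B=\dim X$, and both varieties are birational to $B$. If $\dim X\le2$ then both are birational to $B\times\mathbb P^{\dim X-\dim B}$, by the theorems of L\"uroth, Castelnuovo and Tsen.

c) This is b) for $X=\mathbb A^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
The eigenvalues of $\ad h$ generate a subgroup $a\mathbb Z$ with $a>0$. Lemma~\ref{Lgrad}, applied to $A_n$ and $h/a$, gives the required isomorphism. By Lemma~\ref{Lcent}a) and Proposition~\ref{Pmod} the variety $Z$ is stably rational of dimension $n-1$. For $n\le3$ it is rational, and so $D(Z)\approx A_{n-1}$.
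\end{proof}

\end{document}
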